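# The surface transition of the half-filled Hubbard open chain: exact gap, critical law and crossover of the gapless charge mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled Hubbard open chain with a potential $p$ on one end site. For every $U>0$ we prove the surface transition predicted by Deguchi, Yue and Kusakabe, with no adiabatic or string hypothesis. We obtain the charge gap in closed form. It vanishes quadratically at $p_c-1/p_c=U$, where the occupation of the end site is continuous and its derivative jumps by an explicit amount. We also determine the levels of the gapless mode to order $1/L^2$. In the window $p-p_c=O(1/L)$ they follow a crossover function that does not depend on $U$.

---

The half-filled Hubbard chain is a Mott insulator for every positive coupling [1]. A strong potential on an end site can push one electron into the bulk. Deguchi, Yue and Kusakabe [2] argued that this happens at a critical value $p_c$, above which there is a charge mode with energy of order $1/L^2$. They also computed the surface energy.

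The complex Bethe roots produced by an attractive potential had been found by Bedürftig and Frahm [3]; see also [4,5]. The associated level inside the gap was later observed numerically [6]. The Bethe-ansatz treatments assume the root pattern of the ground state and replace sums over roots by integrals. The stability estimates of [2] require strong coupling and leave out a neighbourhood of $p_c$.

In this paper we prove the root pattern and the transition for all $U>0$, and we resolve the neighbourhood of $p_c$. Continuation from a solvable limit, combined with the Perron–Frobenius theorem, is due to Yang and Yang [7]. It was developed for real roots of the Hubbard ring in [8,9] and of the XXZ ring in [10]. The additional ingredient here is a chain of inequalities that confines the complex roots at finite $L$.

The Hamiltonian is
$$
H=-\sum_{j=1}^{L-1}\sum_{\sigma}\big(c^\dagger_{j\sigma}c_{j+1\sigma}+\text{h.c.}\big)+U\sum_{j=1}^L n_{j\uparrow}n_{j\downarrow}+p\,n_1 ,\qquad n_1=n_{1\uparrow}+n_{1\downarrow}. \tag{1}
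$$
Let $E(N;p)$ be its lowest eigenvalue with $N$ electrons. By spin symmetry we may take $M=\lfloor N/2\rfloor$ down spins. Put
$$
u=U/4,\qquad \kappa=\log\max(1,|p|),\qquad A=\sinh\kappa,\qquad \alpha=A/u .
$$
The critical value $p_c=2u+\sqrt{1+4u^2}$ corresponds to $\alpha=2$.

For momenta $k_1,\dots,k_N$ and rapidities $v_1,\dots,v_M$, write $x_j=\sin^2k_j$ and $y_m=v_m^2$, and define
$$
\mathcal F(k)=e^{iLk}(e^{ik}+p)\prod_m[(u+i\sin k)^2+y_m],\qquad F(k)=\frac{\mathcal F(k)-\mathcal F(-k)}{2i\sin k},
$$
$$
\mathcal P_m(v)=\prod_j[(u+iv)^2+x_j]\prod_{n\ne m}[(2u-iv)^2+y_n].
$$
The Bethe equations and the energy are [11]
$$
F(k_j)=0,\qquad \frac{\mathcal P_m(v)-\mathcal P_m(-v)}{2iv}\Big|_{v=v_m}=0,\qquad E=-2\sum_j\cos k_j. \tag{2}
$$
These are real polynomial equations in $\cos k_j$ and $y_m$.

Let $\theta_n(s)=\frac1\pi\arctan(s/nu)$. For $s>0$ let $\phi_n(s;y)=\frac1\pi\arg[(nu+is)^2+y]\in(0,1)$. The counting functions are
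$$
Z_c(k)=\frac{Lk+\arg(e^{ik}+p)}{\pi}+\sum_m\phi_1(\sin k;y_m),\qquad
Z_s(v)=\sum_j\phi_1(v;x_j)-\sum_m\phi_2(v;y_m)+\theta_1(v).
$$

Fix integers $I_1=1<I_2=2<I_3<\dots<I_N$. We call a solution of (2) *admissible* if it has one of the following types. Types 1–3 are allowed only for $p<-1$.

- **Type 0.** There is no boundary root.
- **Type 1.** $k_1=i\kappa_1$, and $a=\sinh\kappa_1$ satisfies $0\le a<A$.
- **Type 2.** In addition $v_1=iw$, with $0\le w<a-u$.
- **Type 3.** In addition $k_2=i\kappa_2$, and $b=\sinh\kappa_2$ satisfies $0\le b<w-u$.

The remaining roots must increase with their index, lie in $(0,\pi)$ and $(0,\infty)$ respectively, and satisfy $Z_c(k_j)=I_j$ and $Z_s(v_m)=m$.

**Theorem 1.** *There is an absolute constant $N_0$ with the following property. Let $U>0$ and $N_0\le N\le L$, with $N<L$ if $p\ge1$. Then $E(N;p)$ is the energy of an admissible solution with $I_j=j$.*

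*If $p<-1$ is fixed, $\alpha\ne1,2$, and $L\to\infty$ with $N/L\to1$, its type is eventually $\min(\lceil\alpha\rceil,3)$. Those of $A-a$, $a-u-w$ and $w-u-b$ that are defined are exponentially small in $L$.*

The other sectors are reached by the particle-hole transformation, which gives
$$
E(2L-N;p)=E(N;-p)+U(L-N)+2p. \tag{3}
$$

We now turn to the gap. Let $J_n$ and $K_n$ be the ordinary and modified Bessel functions, and let $\omega_n=n\pi/2u$. A prime marks a sum over odd $n\ge1$. Define
$$
\varepsilon_b(\alpha)=\frac8\pi{\sum}'\frac{K_1(\omega_n)}n\cos\frac{n\pi\alpha}2,\qquad
\gamma=\frac{\pi}{u^2}{\sum}'nK_1(\omega_n),\qquad
\ell=\frac2u{\sum}'K_0(\omega_n),
$$
$$
G_n=4\int_0^\infty\frac{J_1(\omega)J_{2n}(\omega)}{\omega(1+e^{2u\omega})}\,d\omega,\qquad
B(p)=-\frac1{|p|}+\sum_{n\ge0}G_np^{-2n}.
$$
Half filling minimizes $E(N;p)-\mu N$ over all $N$ exactly when $\mu_-\le\mu\le\mu_+$, where
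$$
\mu_+=\min_{n\ge1}\frac{E(L+n;p)-E(L;p)}n,\qquad \mu_-=\max_{n\ge1}\frac{E(L;p)-E(L-n;p)}n .
$$

**Theorem 2.** *Let $U>0$, $p\ge0$ and $\bar\alpha=\min(\alpha,2)$. As $L\to\infty$,*
$$
\mu_+\to2u+\varepsilon_b(0),\qquad \mu_-\to2u-\varepsilon_b(\bar\alpha),
$$
*and the terms with $n=1$ have the same limits. The charge gap therefore converges to*
$$
\Delta(p)=\frac{16}{\pi}{\sum}'\frac{K_1(n\pi/2u)}{n}\cos^2\frac{n\pi\bar\alpha}{4}. \tag{4}
$$
*Moreover $E(L;p)-E(L;0)$ converges to*
$$
e_{\rm sur}(p)=\begin{cases}p-\sum_{n\ge1}G_np^{2n},&\alpha<1,\\[2pt] B(p)+2u-\varepsilon_b(\bar\alpha),&p>1.\end{cases} \tag{5}
$$

Formula (5) confirms the $p$-dependence of the surface energy found in [2], and $\Delta(0)$ is the Lieb–Wu value. By (4), the gap is positive if and only if $p<p_c$. Expanding at $\alpha=2$ gives
$$
\Delta(p)\sim\gamma(2u-A)^2\sim\frac\gamma4(1+p_c^{-2})^2(p_c-p)^2\qquad(p\uparrow p_c). \tag{6}
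$$

The two ranges in (5) overlap, so $e_{\rm sur}$ is analytic except at $p_c$. Its singular part there is $-\Delta(p)$. Since $E(L;p)$ is concave in $p$, the occupation $\langle n_1\rangle$ converges to the continuous function $e_{\rm sur}'$. The local compressibility $-e''_{\rm sur}$ drops by $\frac\gamma2(1+p_c^{-2})^2$ at $p_c$. The transition is thus of second order for every $U>0$.

For the gapless mode, let $\lambda_1(X)<\lambda_2(X)<\cdots$ be the eigenvalues of
$$
-\psi''=\lambda\psi,\qquad \psi'(0)=X\psi(0),\qquad \psi(1)=0,
$$
where $X=\infty$ means $\psi(0)=0$.

**Theorem 3.** *Let $U>0$. Let $p=p_L$ converge to a finite limit, with $\ell L(A-2u)\to X\in(-\infty,\infty]$. For each fixed $n\ge2$, $H$ has an eigenvalue $E_n$ with $L$ electrons such that*
$$
L^2\,[E_n-E(L;p)]\longrightarrow\frac{\gamma}{\ell^2}\,[\lambda_n(X)-\lambda_1(X)]. \tag{7}
$$

The bracket on the right equals $\pi^2(n^2-1)$ for every fixed $p>p_c$, and $\pi^2n(n-1)$ at $p=p_c$. So the first of these excitation energies at $p_c$ is asymptotically $2/3$ of its value in the gapless phase, whatever $U$ is. As $X\to-\infty$ we have $\lambda_1\sim-X^2$, and (7) matches (6).

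These results describe the charge sector on both sides of the transition and inside the critical window. We do not prove that (7) lists every level of order $1/L^2$. Appendices A–E prove Theorem 1, Appendix F proves Theorem 2, and Appendix G proves Theorem 3. Throughout, $c$ denotes a positive constant independent of $L$.

## Appendix A: Quoted results and kernels

We use the following published results.

**(Q1)** [11] For a solution of (2) with no singular scattering amplitude, the nested Bethe vector satisfies $H\Psi=E\Psi$. Its spin amplitude is the Bethe vector of the open XXX chain with inhomogeneities $\sin k_j/u$ and rapidities $v_m/u$.

As $u\to\infty$ with $k_j$ and $v_m/u$ convergent, the two-body scattering matrices become permutations. Then $\Psi$ factorizes as in [13]. It tends to the Slater determinant of the functions $\sin k_jx+p\sin k_j(x-1)$, times the Bethe vector of the $N$-site Heisenberg chain with free ends.

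Adding a site $L+1$ with potential $1/r$ multiplies $\mathcal F$ by $1+re^{ik}$ and adds $\frac1\pi\arg(1+re^{ik})$ to $Z_c$. Appendices B and C allow this factor for $0\le r\le4$.

**(Q2)** [14] For fixed $N$ and $M$, the lowest eigenvalue of $H$ is simple. Its eigenvector is positive in the basis ordered first by spin and then by position. The same holds for the XXZ chain after a sublattice sign change.

**(Q3)** [15] The Bethe equations of the $N$-site XXZ antiferromagnet with free ends, anisotropy $\cos\chi$ and quantum numbers $1,\dots,M$ are
$$
(N-1)q_m+2\arg(e^{iq_m}+\cos\chi)-\sum_{n\ne m,\,\pm}\Theta(q_m,\pm q_n)=\pi m, \tag{A.1}
$$
where $\Theta(q,q')=\arg[\cos\frac{q+q'}2+e^{i(q-q')/2}\cos\chi]$.

**(Q4)** [16, Corollary 4.3, in the isotropic limit with zero fields] For distinct positive roots, the squared norm of a Bethe vector of the open Heisenberg chain is a nonzero multiple of the Jacobian of the logarithmic Bethe equations.

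**(Q5)** [17, Lemma 3.3] An even number of half-branches meet at each point of a real algebraic curve.

We also use the kernels
$$
S(v)=\frac1{4u\cosh(\pi v/2u)},\qquad R=S*\theta_1' .
$$
The Fourier transforms of $\theta_n'$, $S$ and $R$ are $e^{-nu|\omega|}$, $1/(2\cosh u\omega)$ and $1/(1+e^{2u|\omega|})$. The kernel $R$ is positive, decreasing in $|v|$, and $O(v^{-2})$. It has $\int R=\frac12$ and $2uR(0)=\frac{\log2}\pi<0.221$.

With $\zeta(t)=t+\sqrt{1+t^2}$ and $\operatorname{Re}t\ge0$,
$$
\int_0^\infty e^{-t\omega}J_n\frac{d\omega}\omega=\frac{\zeta(t)^{-n}}n,\qquad
\int_0^\infty(1-e^{-t\omega})J_0\frac{d\omega}\omega=\log\zeta(t). \tag{A.2}
$$
The Lieb–Wu density and the hole energy are
$$
\pi\rho(k)=1+2\cos k\int_0^\infty\frac{J_0\cos(\omega\sin k)}{1+e^{2u\omega}}d\omega,\qquad
\varepsilon(k)=2u+2\cos k+4\int_0^\infty\frac{J_1\cos(\omega\sin k)}{\omega(1+e^{2u\omega})}d\omega .
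$$
For $\cos k<0$ they have the known expansions (see [12])
$$
\pi\rho=\frac{2|\cos k|}u{\sum}'K_0(\omega_n)\cosh(\omega_n\sin k),\qquad
\varepsilon=\frac8\pi{\sum}'\frac{K_1(\omega_n)}n\cosh(\omega_n\sin k).
$$
To derive these, write $2/(1+e^{2u\omega})=1-\tanh u\omega$, pass to Hankel functions, and sum the residues at $i\omega_n$. Hence $\rho>0$ on $[0,\pi]$, and
$$
\pi\rho(\pi)=\ell,\qquad \varepsilon(\pi+t)=\varepsilon_b(0)+\gamma t^2+O(t^4),\qquad \varepsilon(\pi+i\kappa)=\varepsilon_b(\alpha)\quad(\alpha<2). \tag{A.3}
$$

## Appendix B: Confinement of the boundary solutions

**Lemma 1.** *Fix $L$, $p$ and the $I_j$, and let $1/u\ge0$ and $r$ vary in a compact set. In the variables $\cos k_j$ and $y_m/u^2$, the admissible solutions form a bounded, relatively open subset of the real solutions of (2). A limit of admissible solutions is admissible unless $k_N\to\pi$.*

*Proof. Boundedness.* Suppose that exactly the $s\ge1$ largest $v_m/u$ diverge. Add their equations and use $\phi_2(v_m;y_n)+\phi_2(v_n;y_m)<1$. In the limit this gives $M\ge N-M+s$, which is false.

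*Openness.* At real roots the counting functions are continuous and integer valued. If a boundary root lies at the origin, then:

- $Z_c(0^+)=1$ when $a=0$ in type 1;
- $Z_s(0^+)=1$ when $w=0$ in type 2;
- $Z_c(0^+)=2$ when $b=0$ in type 3.

So this root has the required quantum number in any nearby solution in which it is real.

*Limits.* Two real roots cannot meet, because their quantum numbers differ. In type 3 the inequality $2u-w<u-b$ gives $\phi_1(v;-b^2)-\phi_2(v;-w^2)\le v/\pi u$. In every type we therefore have
$$
Z_s(v)\le\phi_1(v;x_1)+Nv/u,\qquad\text{and so}\qquad v_2\ge u/N. \tag{B.1}
$$
A real $v_1/u$ can thus tend to zero only if $a\ge u$ in the limit.

As $k\to0$, only $\frac1\pi\arg(e^{ik}+p)$ and $\phi_1(\sin k;y_1)$ can contribute to $Z_c$, and each is at most 1. Hence $k_3$ cannot tend to zero. Also $k_1\to0$ requires $p<-1$, and $k_2\to0$ requires $w\ge u$ in the limit.

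The limit therefore has one of the four types, possibly with equalities. We exclude these in turn.

1. Suppose $b=w-u$. If $b>0$, then $\mathcal F(-k_2)=0$ through the factor $(u+b)^2-w^2$, while $\mathcal F(k_2)\ne0$. If $b=0$, then $\mathcal F$ has a simple zero at $0$, so $F(0)\ne0$.
2. Suppose $w=a-u$. If $w>0$, then $\mathcal P_1(-iw)=0$. But $\mathcal P_1(iw)\neq0$, since $(u-w)^2+x_2\ne0$ by step 1. If $w=0$, then $\mathcal P_1$ has a simple zero at $0$.
3. Suppose $a=A$. Then $\mathcal F(-k_1)=0$. But $\mathcal F(k_1)\neq0$, since $(u-a)^2+y_1\ne0$ by step 2.

Each case contradicts (2). ∎

The same proof allows $p$ to vary in a compact subset of $(-\infty,-1)$.

## Appendix C: Densities and stability of the boundary solutions

Here we consider any sequence of admissible solutions with $L\to\infty$, $N/L\to1$ and $I_j-j\in\{0,1\}$. The parameters $u$, $p$ and $r$ converge, with $\lim u>0$.

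**Lemma 2.** *The counting measures of the real momenta and rapidities, divided by $L$, converge to $\nu_c=\rho\,dk$ and to a measure $\nu_s$ with positive density. They satisfy*
$$
\int\cos(\omega\sin k)\,d\nu_c=J_0(\omega),\qquad \int\cos\omega v\,d\nu_s=\frac{J_0(\omega)}{2\cosh u\omega}. \tag{C.1}
$$

*Proof. Spin part.* If $v_m\to\infty$, then $m=Z_s(v_m)\ge N-M-o(L)$. So no mass escapes to infinity. Take subsequential limits $\nu_c$ and $\nu_s$. Let $z_s=\lim Z_s/L$ and $d(v)=z_s(v)-\nu_s[0,v]$, both extended as odd functions.

The Bethe equations show that $\nu_s$ has no atoms, and that $d$ vanishes on its support and at infinity. By Fourier transformation,
$$
z_s=z_0+R*d,\qquad z_0'(v)=\sum_\pm\int S(v\pm\sin k)\,d\nu_c>0 .
$$
If $d\not\equiv0$, its maximum $\|d\|_\infty$ is attained at a point $v$ in a gap of the symmetrized support. Let $v'\le\infty$ be the right end of that gap. Then
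$$
\|d\|_\infty=z_s(v)-z_s(v')<R*d(v)-R*d(v')\le\|d\|_\infty ,
$$
a contradiction. Hence $d=0$ and $\nu_s=z_0'\,dv$.

*Charge part* (compare [8]). The limit $z_c$ of $Z_c/L$ now satisfies
$$
z_c'(k)=\frac1\pi+\cos k\sum_\pm\int R(\sin k\pm\sin k')\,d\nu_c(k').
$$
It agrees with $\nu_c[0,k]$ on the support of $\nu_c$. So $\nu_c$ has a density $\tilde\rho$, equal almost everywhere to $z_c'$ or to $0$.

Put $s=\frac\pi2\operatorname{ess\,sup}[\tilde\rho(k)+\tilde\rho(\pi-k)]$. Since $\rho>0$ and $\rho(k)+\rho(\pi-k)=2/\pi$, we have $|z_c'-\frac1\pi|\le s|\rho-\frac1\pi|\le s/\pi$. Thus $2s\le\max(2,1+s)$, and so $s\le1$. The total mass is 1, which forces $\tilde\rho(k)+\tilde\rho(\pi-k)=2/\pi$. This gives $\tilde\rho=z_c'=\rho$ and (C.1). ∎

**Lemma 3.** *Let $\lim p<-1$. For large $L$, $k_1$ is imaginary and $A-a=O(e^{-cL})$. If $\lim\alpha>1$, then $v_1$ is imaginary and $a-u-w=O(e^{-cL})$. If $\lim\alpha>2$, then $k_2$ is imaginary and $w-u-b=O(e^{-cL})$.*

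*Proof.* With $t=\sinh\kappa_j$, the equations for the boundary roots are
$$
\frac{|p|-e^{\kappa_j}}{|p|-e^{-\kappa_j}}\prod_m\frac{(u+t)^2+y_m}{(u-t)^2+y_m}=e^{-2L\kappa_j}\frac{1+re^{-\kappa_j}}{1+re^{\kappa_j}}, \tag{C.2}
$$
$$
\frac{a^2-(w+u)^2}{a^2-(w-u)^2}=\prod_{j\ge2}\frac{(w-u)^2+x_j}{(w+u)^2+x_j}\prod_{m\ge2}\frac{(w+2u)^2+y_m}{(w-2u)^2+y_m}. \tag{C.3}
$$
If a root is zero, its equation is read to first order in that root. We use the following remark three times.

$(*)$ If $\beta>0$ and $0<\beta/(\beta+O(t))\le e^{-cLt}$, then $\beta=O\big(t/(e^{cLt}-1)\big)$. This is always $O(1/L)$, and it is exponentially small once $t$ stays away from zero.

*The root $k_1$.* Since $\arg(e^{ik}+p)\ge\pi-k/(|p|-1)$, we have $Z_c>1$ on $(0,\pi)$ for large $L$. This excludes type 0. For $j=1$, every factor of the product in (C.2) is at least 1. By $(*)$, first $\kappa_1\to\kappa$, and then $A-a=O(e^{-cL})$.

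Now let $\lim\alpha>1$. In type 1 we would have $Z_s(0^+)=1$. Lemma 2 would give $v_1\to0$ and $Z_s'\ge cL$ near zero. This contradicts $Z_s(v_1)=1$.

*Type 2.* If $w>u$, then
$$
Z_c(k)\ge2+\frac k\pi\Big(L-\frac1{|p|-1}-\frac1{w-u}\Big).
$$
So $Z_c(k_2)=2$ implies $w\le u+O(1/L)$.

Pass to a subsequence on which $w$ converges. We evaluate the products by (C.1) and the identity
$$
\log\frac{t'^2+s^2}{t^2+s^2}=2\int_0^\infty(e^{-t\omega}-e^{-t'\omega})\cos\omega s\,\frac{d\omega}\omega .
$$
The logarithm of the right side of (C.3), divided by $Lw$, has upper limit at most
$$
-\frac2w\int_0^\infty\frac{J_0(\omega)\sinh w\omega}{\omega\cosh u\omega}\,d\omega .
$$
At $w=u$ this bound follows by truncating the logarithmic singularity. The bound is negative on $[0,u]$, because $\cosh w\omega/\cosh u\omega$ is the Fourier transform of a positive function for $w<u$. By $(*)$, $a-u-w=O(e^{-cL})$. In particular type 2 requires $\lim\alpha\le2$.

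*Type 3.* For $j=2$, (C.2) reads
$$
\frac{w^2-(u+b)^2}{w^2-(u-b)^2}=e^{-(2L+O(1))\kappa_2}\prod_{m\ge2}\frac{(u-b)^2+y_m}{(u+b)^2+y_m}. \tag{C.4}
$$
By $(*)$, $w-u-b=O(1/L)$, and this difference is exponentially small if $b$ stays away from zero. Together with (B.1), this shows that $\prod_{m\ge2}\frac{(u-b)^2+y_m}{(w-2u)^2+y_m}$ is bounded.

The factor $j=2$ in (C.3) is at most the left side of (C.4). Substitute this bound and use (A.2) for $\kappa_2$. The logarithm of the right side of (C.3), divided by $L$, then has upper limit at most
$$
-2\int_0^\infty J_0(\omega)\Big(1-\frac{e^{-w\omega}}{\cosh u\omega}\Big)\frac{d\omega}\omega .
$$
This is negative. Indeed, $e^{-w|\omega|}/\cosh u\omega$ is the Fourier transform of an everywhere positive probability density. Also $\int_0^\infty J_0(1-\cos\omega x)\,d\omega/\omega=\log|\zeta(ix)|$ is nonnegative, and positive for $|x|>1$. Hence $a-u-w=O(e^{-cL})$ and $b=A-2u+o(1)$, which completes the proof. ∎

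## Appendix D: Monotonicity of the spin counting function

Given $0<v_1<\dots<v_{M'}$, put $v_0=0$, $v_{-m}=-v_m$ and $C(v)=\frac12\sum_{|m|\le M'}\operatorname{sgn}(v-v_m)$. Suppose that $Z=f-\theta_2'*C$, with $f$ odd, satisfies $Z(v_m)=m$. With $D=Z-C$ and $Z_0=f-R*f$, we have
$$
Z=Z_0+R*D. \tag{D.1}
$$
This is a real form of the Destri–de Vega equation [18]. We do not assume that $Z$ is monotone.

**Lemma 4.** *Let $h$ be $2LS$ convolved with a fixed probability measure on $[-1,1]$. Suppose that $\|D\|_\infty=o(L)$, that $D(\infty)\in\{0,1\}$, and that*
$$
Z_0'=(1+o(1))h+O\big((1+v^2)^{-1}\big),\qquad Z_0''=O(1+h).
$$
*Then for large $L$:*

1. *$D=O(1)$, and $C=\min(\lfloor Z\rfloor,M')+\frac12$ for almost all $v>0$.*
2. *On $[0,v_{M'}]$ we have $Z'\asymp Le^{-\pi v/2u}$ and $Z''=O(Z')$. Also $Z'(v_{M'})\asymp1$.*

*Proof.* Work on $v>0$. Put $g=R*D$, $Y=Z_0(\infty)-Z_0$, $d_+=\sup D$ and $d_-=\max(\frac12,-\inf D)$. On odd functions $R$ acts through the kernel $R(v-t)-R(v+t)$, which is positive and has mass below $\frac12$. Therefore
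$$
-\tfrac12d_-<g\le\tfrac12d_+,\qquad Z=M'+\tfrac12+\tfrac12D(\infty)-Y+g. \tag{D.2}
$$

The ratio $uh(v)/\int_v^\infty h$ tends to $\pi/2$ as $v\to\infty$. So we can fix $V$ such that, for large $L$:

- $Z_0'\ge cL$ on $[0,V]$;
- $uZ_0'\ge1.55\,Y-0.01$ beyond $V$;
- $Z_0$ decreases by at most $0.01$ over any interval.

Between $v_m$ and $v_{m+1}$ we have $D=\frac12+Z(v)-Z(v_{m+1})$. Using (D.2) on the last interval, we get $d_+\le0.51+\frac12(d_++d_-)$. Thus $\|D\|_\infty\le1.02+d_-$, and
$$
u|g'|\le2uR(0)\|D\|_\infty\le0.225\,(1+d_-).
$$

Wherever $Y\ge d_-/2$ we have $uZ_0'\ge0.25\,(1+d_-)$. On $[0,V]$ this uses $d_-=o(L)$. These points therefore form an interval $[0,v^*]$. On it $Z'\ge Z_0'/10>0$, and hence $D\ge-\frac12$.

Beyond $v^*$, (D.2) gives $D>-d_-$, also for one-sided limits. Since $D(\infty)\ge0$, a negative infimum is reached at a finite point. It follows that $d_-=\frac12$.

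Now (D.2) gives $\frac14<Y(v_{M'})=O(1)$, so $v_{M'}<v^*$. It also gives $Z>M'$ beyond $v^*$. Both claims follow from $Z'\asymp Z_0'$ on $[0,v^*]$ and $g''=O(1)$. ∎

## Appendix E: Identification of the ground state

**Lemma 5.** *Consider $d$ real polynomial equations in $d$ unknowns and a parameter $\tau\in[0,1]$. Let $\mathcal S$ be a compact, relatively open set of real solutions. Suppose that it has exactly one point over $\tau=0$, and that the Jacobian is invertible there. Then $\mathcal S$ contains a path from that point to $\tau=1$, on which every polynomial that vanishes on the initial branch also vanishes.*

*Proof.* The Zariski closure of the initial branch is an algebraic curve. Its real points in $\mathcal S$ form a finite graph. The initial point has degree one. By (Q5), every vertex with $0<\tau<1$ has even degree. The component of the initial point has a second vertex of odd degree, which must lie over $\tau=1$. ∎

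We apply this to the characteristic polynomial of a Hamiltonian, evaluated at the Bethe energy, with denominators cleared. If the Bethe vector is nonzero on the initial branch, the Bethe energy is an eigenvalue along the whole path. If it starts as the lowest eigenvalue, it remains the lowest by continuity and (Q2). We need no information on the Bethe vector further along the path.

*The spin part at $u=\infty$.* In the variables $v_m/u$, the spin equations have the form of Appendix D with $u=1$ and $f=(2N+1)\theta_1+\theta_2$. The spin part of the proof of Lemma 2 gives $\|D\|_\infty=o(N)$. So Lemma 4 applies to every ordered positive solution once $N\ge N_0$.

For two such solutions, $\delta Z=-\theta_2'*\delta C$, while $\delta Z\,\delta C\ge0$ by Lemma 4. Since $\theta_2'$ is positive definite, $\delta C=0$. The solution is therefore unique. Its Jacobian
$$
\delta_{mn}Z'(v_m)+\theta_2'(v_m-v_n)-\theta_2'(v_m+v_n)
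$$
is positive definite. By (Q4), its Bethe vector is nonzero.

For existence, apply Lemma 5 to (A.1), with $\tau=\cos\chi$ and unknowns $\tan(q_m/2)$. Take the domain $0<q_1<\dots<q_M<\pi-\chi$, in which $|\Theta|\le\frac\pi2-\chi$. Roots cannot meet or reach zero.

Suppose that the $s\ge1$ largest roots tend to $\pi-\chi$, and add their equations. The terms $\Theta(q_m,q_n)$ within this group cancel. Bounding the others, and using $\arg(e^{iq}+\cos\chi)\ge q/2$ if $\chi\to0$, gives $(N-2M+s)(\pi-\chi)\le0$. This is false, so the solution set is compact.

At $\tau=0$ the only solution is the free-fermion ground state, $q_m=\pi m/(N+1)$. At $\tau=1$ we recover the spin equations above, with $v_m=\tan(q_m/2)$. Their Bethe vector is thus the Heisenberg ground state.

*The charge part at $u=\infty$.* Here $F$ is proportional to the characteristic polynomial of the one-electron problem. By Sturm's oscillation theorem, the quantum number $I$ labels the $I$-th level. At most one level lies at or below $-2$. It occurs only for $p<-1$, and has $a<A$ by (C.2). A level at or above $2$ occurs only for $p>1$, and is the highest one. So there is exactly one admissible solution, and its Jacobian is invertible.

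*Proof of Theorem 1.* Replace $u$ by $u/\tau$. The limit $k_N\to\pi$ is impossible. It would give $\liminf Z_c(k_N)\ge L+1$ if $p<1$, and $\liminf Z_c(k_N)\ge L$ otherwise. Hence Lemmas 1 and 5 apply.

As $\tau\to0$, (Q1) shows that $\Psi$ tends to the lowest Slater determinant times the Heisenberg ground state. In the basis of (Q2) this vector is strictly positive, up to a phase, on all configurations without double occupancy. The true ground state is positive and concentrates on those configurations. The two vectors therefore overlap for small $\tau$, so their energies agree.

The Slater determinant degenerates when $k_1=0$, which happens only for $p=-1-1/L$. That value follows by a limit in $p$. Lemma 3 gives the second assertion. ∎

## Appendix F: The energy and the charge gap

Take a sequence as in Appendix C with $r=0$, $\lim|p|\ne1$ and $\lim\alpha\ne1$. There are three cases:

- **(a)** $p<1$ and $\alpha<1$;
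- **(b)** $p>1$;
- **(c)** $p<0$ and $\alpha>1$.

*Elimination of the momenta.* Let $z=e^{ik}$. Fix a small $\eta>0$, below $\frac12\operatorname{arsinh}u$ and below the nonzero limits of $|\log|p||$ and $\operatorname{arsinh}|2u-A|$. On $|z|=e^\eta$, Lemma 2 gives
$$
L^{-1}\log|\mathcal F(k)/\mathcal F(-k)|\to2\pi\eta\,\rho(\operatorname{Re}k)+O(\eta^2)>0.
$$
Thus $F=\mathcal F\,(z-z^{-1})^{-1}(1+O(e^{-cL}))$ on this circle.

Write $F=F_{\rm in}F_{\rm out}$. Here $F_{\rm in}=\prod(z+z^{-1}-2\cos k')$ runs over the zeros $\cos k'$ with $|\operatorname{Im}k'|<\eta$. Those zeros that are not Bethe roots are called *holes*, and are denoted by $k_h$.

On the circle, $F_{\rm in}$ is a power of $z$ times the exponential of a series in $1/z$. The Laurent series of $\log F_{\rm out}$ is invariant under $z\to1/z$. Comparing Laurent coefficients gives the contribution to $F_{\rm in}$ of a factor $z-z_0$ of $\mathcal F$:

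- it is $z-z_0$ if $|z_0|<e^\eta$;
- it is $(1-1/z_0z)^{-1}$ otherwise.

In the second case, multiplication by $z+z^{-1}-z_0-z_0^{-1}$ restores $z-z_0$.

We have $2z(t+i\sin k)=(z-\zeta(t)^{-1})(z+\zeta(t))$. The real rapidities therefore contribute
$$
T(z)=\prod_{m,\pm}\frac{z\,\zeta(u\pm iv_m)-1}{z\,\zeta(u\pm iv_m)+1}.
$$

In case (c) with $\lim\alpha<2$, we add a formal hole at $\pi+i\operatorname{arsinh}(2u-A)$. Let $\Pi=\prod(z+z^{-1}-2\cos k')$ run over all roots and holes. By Lemma 3 we may replace the boundary roots outside the strip by their string values. Then, for $|z|\ge e^{2\eta}$,
$$
\Pi(z)=\frac{z^{L-1}\,\Omega(z)\,T(z)}{1-z^{-2}}\big(1+O(e^{-cL}/z)\big), \tag{F.1}
$$
with the following data.

| case | $\Omega(z)$ | number of holes | $e_0$ |
|---|---|---|---|
| (a) | $z+p$ | $L-N$ | $p$ |
| (b) | $(1+1/pz)^{-1}$ | $L-N-1$ | $-1/p$ |
| (c) | $(z+p)\frac{pz+1}{pz-1}(z-z^{-1}+4u-2A)$ | $L-N+1$ | $U+2p+1/p$ |

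The subleading coefficient of (F.1) at $z=\infty$ gives
$$
E=e_0+\sum_h2\cos k_h+\sum_{v_m\ \rm real}e(v_m)+O(e^{-cL}),\qquad e(v)=-4\operatorname{Re}\zeta(u+iv)^{-1}. \tag{F.2}
$$

*The spin equation.* At $z=\zeta(u+iv)$, the product $\Pi(z)\Pi(-z)$ is a constant times $\prod[(u+iv)^2+\sin^2k']$. Also $T(z)T(-z)=1$. So (F.1) determines the sum of $\phi_1$ over roots and holes. In case (c) the identity
$$
\phi_1(v;-A^2)+\phi_1(v;-(A-2u)^2)=1+\phi_2(v;-(A-u)^2)
$$
removes $v_1$ from $Z_s$.

Put $Z=Z_s$ in cases (a) and (b). In case (c) put $Z=Z_s-1$ and renumber the real rapidities from 1. Then $Z=f-\theta_2'*C$, with
$$
f=\frac1\pi\arg\frac{z^{2L}W}{(1-z^{-2})^2}-\sum_h\phi_1(v;\sin^2k_h)+\theta_1+\theta_2+f_{\rm rem}. \tag{F.3}
$$
Here $W=1-p^2z^{-2}$ in case (a), and $W=(z^2-p^{-2})^{-1}$ in cases (b) and (c). The first two derivatives of the odd function $f_{\rm rem}$ are $O(e^{-cL}/(1+v^2))$.

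If $\lim\alpha=3$, this last bound is claimed only for $|v|\ge u/2N$. We then cut $f_{\rm rem}$ off smoothly inside $|v|<u/N$, which by (B.1) changes no Bethe equation.

By (A.2), the term $z^{2L}$ contributes to $Z_0'$ the function $2LS$ convolved with the arcsine law. The $o(L)$ real holes contribute $-\sum_{h,\pm}S(v\pm\sin k_h)$, which is uniformly of smaller order. Lemma 2 gives $\|D\|_\infty=o(L)$, and $D(\infty)=N-2M$. So Lemma 4 applies.

*The energy.* Let $\epsilon=e-R*e=-4\int_{-1}^1S(v-s)\sqrt{1-s^2}\,ds$. By (D.1),
$$
\sum_me(v_m)=\tfrac12\int_{\mathbb R}\epsilon f'\,dv-\tfrac12e(0)+\mathcal R,\qquad \mathcal R=\int_0^\infty\epsilon'D\,dv .
$$
All derivatives of $\epsilon$ are $O(e^{-\pi v/2u})$. So the range $v>v_{M'}$ contributes $O(1/L)$ to $\mathcal R$.

On $[0,v_{M'}]$ we have $D=\{Z\}-\frac12$, where braces denote the fractional part. This sawtooth has a bounded primitive in $Z$. By Lemma 4, $\epsilon'/Z'$ and its derivative are $O(1/L)$, and $v_{M'}=O(\log L)$. Integration by parts gives $\mathcal R=O(\log L/L)$.

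By (A.2), the $v$-derivative of $\frac1\pi\arg z$ has Fourier transform $J_0e^{-u|\omega|}$. That of $\frac1\pi\arg(1-tz^{-2})$ has transform $2\sum_{n\ge1}t^nJ_{2n}e^{-u|\omega|}$. Parseval's formula now yields
$$
E=E_L^0+e_*+\sum_h[\varepsilon(k_h)-2u]+\mathcal R+O(e^{-cL}). \tag{F.4}
$$
The constant $E_L^0$ depends only on $L$ and $u$. In the three cases,
$$
e_*=p-\sum_{n\ge1}G_np^{2n},\qquad e_*=B(p),\qquad e_*=B(p)+U+2p .
$$

For $p>1$ and $\alpha<1$, the functions $\Omega$ of (a) and (b) differ by the factor $z+z^{-1}+p+p^{-1}$. This is the factor of a hole at $\pi+i\kappa$. The same evaluation therefore gives
$$
B(p)=p-\sum_{n\ge1}G_np^{2n}+\varepsilon_b(\alpha)-2u. \tag{F.5}
$$

*Proof of Theorem 2.* First fix $p\ne1$ with $\alpha\ne1,2$, and take the solutions of Theorem 1 for $\pm p$. Lemmas 2 and 3 give $Z_c'=L(\rho+o(1))$ on $(0,\pi)$. The value of $Z_c(\pi^-)$ is:

- $L+1$ in case (a);
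- $L$ in case (b);
- $L+1$ in case (c) if $\alpha<2$, and $L+2$ if $\alpha>2$.

The integers strictly between $N$ and $Z_c(\pi^-)$ thus account for all holes except the formal one. These holes tend to $\pi$. The formal hole has energy $\varepsilon_b(2-\alpha)=-\varepsilon_b(\alpha)$.

Combining (3), (F.4) and (F.5), we find for $n=o(L)$
$$
E(L+n;p)=E_L^0+e_{\rm sur}(p)+n[2u+\varepsilon_b(0)]+o(n+1)\qquad(n\ge0),
$$
$$
E(L-n;p)=E_L^0+e_{\rm sur}(p)-2un+\varepsilon_b(\bar\alpha)+(n-1)\varepsilon_b(0)+o(n)\qquad(n\ge1).
$$
This proves (5). Since $\varepsilon_b(\bar\alpha)\le\varepsilon_b(0)$, it also proves the limits of $\mu_\pm$ when $n$ is restricted to $o(L)$.

Cutting a bond changes the energy by $O(1)$. By the usual subadditivity argument, $E(N;p)/L$ converges uniformly to a convex function of $N/L$. Letting $n/L\to0$ slowly above shows that its one-sided derivatives at 1 are $2u\pm\varepsilon_b(0)$. By convexity, values of $n$ of order $L$ do not change the limits of $\mu_\pm$.

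The excluded values of $p$ follow from $|E(N;p)-E(N;p')|\le2|p-p'|$. ∎

## Appendix G: Excited states and the crossover

By the particle-hole transformation we may take $p<0$, with $\lim\alpha\ge2$. Let $N=L$, and let the $I_j$ be $1,\dots,L+1$ with $L+2-n$ omitted.

*Existence.* These states have no counterpart at $u=\infty$ on $L$ sites. We therefore add the site $L+1$ of (Q1) and follow the path
$$
\frac1{u(\tau)}=\frac{\tau(3-2\tau)}u,\qquad r=4(1-\tau).
$$
In this part $u$ means $u(\tau)$. As in Appendix E, there is exactly one admissible solution at $\tau=0$. Its Jacobian is invertible and its Bethe vector is nonzero.

We must examine the limit $k_N\to\pi$. If $r>1$ or $w>u$ in this limit, then $\liminf Z_c(k_N)\ge L+2$, which is impossible. For $\tau\le2/3$ we have $r>1$. For $2/3\le\tau\le5/6$ we have $\alpha\ge20/9-o(1)$, so $w\ge u+c$ by Lemma 3.

For $\tau\ge5/6$ we have $r\le2/3$ and $w\ge u-o(1)$. In this range we also admit **type 2′**. It is type 2, except that
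$$
k_N=\pi+i\kappa',\qquad 0\le\sinh\kappa'<u-w .
$$
The proofs of Lemmas 2 and 3 cover this type, since the factor $j=N$ in (C.3) lies in $(0,1]$. Hence type 2′ has $\kappa'=o(1)$ and does not occur at $\tau=5/6$.

When $w<u$ we have $Z_c(\pi^-)=L+1=I_N$, so the enlarged set is relatively open. It is also closed. The equality $\sinh\kappa'=u-w$ is excluded as in step 1 of Lemma 1, including when both sides vanish. Steps 2 and 3 then apply unchanged. The root $k_{N-1}$ cannot reach $\pi$, because $I_{N-1}\le L$.

Lemma 5 now gives a path along which $E$ is an eigenvalue of the longer chain. As $\tau\to1$, the potential $1/r$ diverges while $E$ stays bounded. Its limit $E_n$ is therefore an eigenvalue of (1). Formula (F.4) applies to $E_n$ and to the ground state, with one hole in each.

*Position of the hole.* Put $k=\pi-\xi/\ell L$ and $X_L=\ell L(w-u)$. Lemma 3 gives $X_L\to X$. Separate the factor $u-w+i\sin k$ from $\mathcal F$. By Lemma 2 and (A.3), locally uniformly in complex $\xi$,
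$$
\mathcal F(k)=\text{const}\cdot(-X_L+i\xi)\,e^{-i\xi}\,(1+o(1)).
$$
Thus $F$ is proportional to
$$
\cos\xi+X_L\frac{\sin\xi}\xi+o(1+|X_L|).
$$
By Hurwitz's theorem, its zeros in $\xi^2$ converge to the simple zeros $\lambda_1(X),\lambda_2(X),\dots$

For real $\xi>0$,
$$
Z_c=L+1+\tfrac1\pi[\arg(-X_L+i\xi)-\xi]+o(1).
$$
For $n\ge2$, the $n$-th zero therefore has quantum number $L+2-n$, and is the hole of $E_n$. The first zero is either not in $(0,\pi)$ or has quantum number above $L$. It is thus the hole of the ground state. By (A.3), the two hole energies differ by
$$
\frac{\gamma}{\ell^2L^2}\,[\lambda_n(X)-\lambda_1(X)]+o(L^{-2}). \tag{G.1}
$$

*Cancellation of the spin terms.* It remains to show that the two values of $\mathcal R$ differ by $o(L^{-2})$. Mark one solution by a tilde, and write $\delta Z=Z-\tilde Z$, and similarly for the other quantities.

In both solutions $\sin^2k_h=O(L^{-2})$. So (F.3) gives $\|\delta f\|_{C^2}=O(L^{-2})$. Multiplying $\delta Z+\theta_2'*\delta C=\delta f$ by $\delta C$ and integrating, we obtain
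$$
\int\delta Z\,\delta C+\int\delta C\,(\theta_2'*\delta C)=O(L^{-2})\sum_m|\delta v_m| . \tag{G.2}
$$

If $v_m<v<\tilde v_m$, Lemma 4 gives $Z(v)\ge m$ and $\tilde Z(v)\le m-c(\tilde v_m-v)$. The opposite order is symmetric. The first integral in (G.2) is therefore at least
$$
c\sum_m|\delta v_m|^2\ge \frac cL\Big(\sum_m|\delta v_m|\Big)^2 .
$$
The second integral is nonnegative. Hence $\sum|\delta v_m|=O(1/L)$, and the second integral is $O(L^{-3})$. The Cauchy–Schwarz inequality in Fourier space then gives $\|\delta Z\|_{C^2}=O(L^{-3/2})$.

We may assume $v_{M'}\ge\tilde v_{M'}$. Beyond $v_{M'}$ we have $\delta D=\delta Z$, which contributes $O(L^{-5/2})$ to $\delta\mathcal R$.

On $[0,v_{M'}]$ put $Z_t=\tilde Z+t\,\delta Z$ for $0\le t\le1$. Then $Z_t'\ge Z'/2$, and
$$
\frac d{dt}\int_0^{v_{M'}}\epsilon'\,\big(\{Z_t\}-\tfrac12\big)\,dv=\int_0^{v_{M'}}\frac{\epsilon'\,\delta Z}{Z_t'}\,d\{Z_t\}.
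$$
The weight $\epsilon'\delta Z/Z_t'$ and its derivative are $O(L^{-5/2})$. Integration by parts gives $\delta\mathcal R=O(L^{-5/2}\log L)$. With (F.4) and (G.1), this proves Theorem 3. ∎
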